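\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=2.54cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hSigma}{\hat{\Sigma}}
\newcommand{\hOmega}{\hat{\Omega}}
\newcommand{\hsigma}{\hat{\sigma}}
\newcommand{\hrho}{\hat{\rho}}
\DeclareMathOperator*{\med}{med}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Robust covariance and precision matrix estimation:\\
A short proof of the error bound under cellwise contamination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Loh and Tan on covariance estimation from cellwise contaminated Gaussian data. The theorem states that the estimator built from the median absolute deviation and either Kendall's tau or Spearman's rho has elementwise error $O(\sqrt{\log p/n}+\epsilon)$, whatever the distribution of the outliers. Our proof applies one bounded differences estimate to four counts per variable and to one rank correlation per pair of variables. It needs no quantile or moment calculation for the contaminated distribution. We recover the theorem with its explicit constants and probabilities, and in fact obtain a smaller, scale-invariant bound under weaker assumptions. We also derive the resulting guarantees for CLIME and the graphical Lasso, the latter with a known correction to its sample size condition.
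\end{abstract}

\section{Introduction}

Many procedures in multivariate analysis see the data only through an estimate of the covariance matrix. Two high-dimensional examples are the graphical Lasso (GLasso) \citep{YuanLin07} and CLIME \citep{CaiEtal11}, which estimate a sparse precision matrix and succeed when their input is accurate in the elementwise $\ell_\infty$-norm. The sample covariance loses this accuracy in the presence of outliers. Under cellwise contamination \citep{AlqEtal09}, where each entry of the data matrix may be corrupted with a small probability $\epsilon$, discarding suspicious rows is no remedy, since in high dimensions almost every row is affected.

\citet{OllCro15} and \citet{TarEtal16} proposed estimating the covariance matrix robustly, one entry at a time. The statistical theory for this approach is due to \citet{LohTan15}. Their main theorem says that the median absolute deviation (MAD), combined with a transformed Kendall's tau, estimates a Gaussian covariance matrix with elementwise error $O(\sqrt{\log p/n}+\epsilon)$. A companion theorem treats Spearman's rho, and their error bounds for precision matrices follow from these by deterministic arguments.

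The proof of Loh and Tan, which is the only complete one we know of, is organized around the contaminated distribution. It shows that each statistic concentrates near its population value under that distribution, and then compares this value with the Gaussian one. For the MAD, this means locating the median and MAD of an arbitrary mixture, and bounding the growth of two distribution functions near those unknown points. For the rank correlations, it means expanding expectations under two- and three-fold products of the mixture, with separate terms for ties and a separate argument on the diagonal. The two theorems rest on fourteen lemmas.

In this paper, we show that this analysis of the contaminated distribution can be omitted. Suppose a single observation can move a statistic by at most $L/n$. Then contamination moves its mean by $O(L\epsilon)$, and its fluctuations are $O(L/\sqrt n)$ by the inequality of \citet{McD89}. Thus one property controls both sources of error, and the only expectations to compute are Gaussian. Both rank correlations have this property. The MAD does not, but it is confined by the frequencies of four fixed sets, which do. The resulting proof has three short lemmas, and McDiarmid's inequality is the only result it quotes.

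The ingredients have precedents. For uncontaminated data, elementwise bounds on rank correlation matrices are due to \citet{LiuEtal12} and \citet{XueZou12}, the latter using McDiarmid's inequality. Bounds of order $1/n$ on the effect of one observation on both correlations also appear in work on privacy \citep{KusEtal16}. The reduction of the sample MAD to counts is used by \citet{SerMaz09}, whom Loh and Tan follow. \citet{AltEtal19} prove finite-sample bounds for the median and MAD of contaminated samples, and \citet{Zuo21} compares contaminated counts directly with clean quantiles, as we do. Bounding a difference of means through a coupling is standard. Our contribution is to derive the whole theorem of Loh and Tan, constants included, from a single estimate.

Section~\ref{SecBackground} describes the model and the estimators. Section~\ref{SecMain} states the results and compares them with those of Loh and Tan, whose theorems we cite by their numbers in the 2015 preprint. Section~\ref{SecProofs} contains the proofs, with supporting lemmas proved in the appendices, and Section~\ref{SecDiscussion} is a brief discussion.

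\paragraph{Notation:} For a matrix $A=(a_{ij})$, let $\|A\|_\infty=\max_{i,j}|a_{ij}|$, $\|A\|_1=\sum_{i,j}|a_{ij}|$, $\|A\|_{1,\mathrm{off}}=\sum_{i\ne j}|a_{ij}|$, and $\|A\|_{L_1}=\max_j\sum_i|a_{ij}|$. The last norm is submultiplicative, and $\|AB\|_\infty$ is at most both $\|A\|_\infty\|B\|_{L_1}$ and $\|A^T\|_{L_1}\|B\|_\infty$. The standard normal density and cdf are $\varphi$ and $\Phi$, and $q=\Phi^{-1}(0.75)=0.6744\ldots$. We set $\sign(0)=0$ and assume $n,p\ge2$.

\section{Background and Problem Setup}
\label{SecBackground}

Let $Y_1,\dots,Y_n\sim N(\mu,\Sigma^*)$ be the clean vectors in $\R^p$, with standard deviations $\sigma_i>0$ and correlations $\rho_{ij}$, so that $\Sigma^*_{ij}=\sigma_i\sigma_j\rho_{ij}$. In the cellwise contamination model, one observes the independent rows
\begin{equation}
\label{EqnCell}
X_k=(I-B_k)Y_k+B_kZ_k,\qquad 1\le k\le n.
\end{equation}
Here $Z_k$ has an arbitrary distribution, $B_k$ is diagonal with independent Bernoulli$(\epsilon_i)$ entries, and $Y_k,Z_k,B_k$ are independent. With $\epsilon=\max_i\epsilon_i$, this model satisfies the following condition, which is all that we use.

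\begin{Assumption}
\label{AssCouple}
The pairs $(X_k,Y_k)$, $1\le k\le n$, are independent, $Y_k\sim N(\mu,\Sigma^*)$, and $P(X_{ki}\ne Y_{ki})\le\epsilon$ for all $k$ and $i$.
\end{Assumption}

\subsection{Covariance Matrix Estimation}

Let $\med$ denote the $\lceil n/2\rceil$-th smallest of $n$ numbers. The rescaled MAD of column $i$ is
\[
\hsigma_i=\frac1q\,\med_k\Big|X_{ki}-\med_\ell X_{\ell i}\Big|.
\]
Writing $s^i_{k\ell}=\sign(X_{ki}-X_{\ell i})$, Kendall's tau and Spearman's rho are
\begin{equation}
\label{EqnRanks}
r^K_{ij}=\frac{1}{n(n-1)}\sum_k\sum_{\ell\ne k}s^i_{k\ell}s^j_{k\ell},
\qquad
r^S_{ij}=\frac{3}{n^3-n}\sum_k\sum_{\ell\ne k}\sum_{m\ne k}s^i_{k\ell}s^j_{km}.
\end{equation}
The second formula is that of \citet{Hoe48}. When there are no ties, as Loh and Tan assume for Spearman's rho, it is the usual correlation of the ranks: the numbers $\sum_\ell s^i_{k\ell}=2\,\mathrm{rank}(X_{ki})-(n+1)$ have sum of squares $(n^3-n)/3$. When there are ties, we take~\eqref{EqnRanks} as the definition. Tied ranks are then averaged, which can only decrease the sum of squares, so $|r^S_{ij}|\le1$ in all cases.

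The correlation estimates are $\hrho^K_{ij}=\sin(\frac\pi2r^K_{ij})$ and $\hrho^S_{ij}=2\sin(\frac\pi6r^S_{ij})$, both of which lie in $[-1,1]$. The covariance estimates are
\[
\hSigma^K_{ij}=\hsigma_i\hsigma_j\hrho^K_{ij},\qquad
\hSigma^S_{ij}=\hsigma_i\hsigma_j\hrho^S_{ij}.
\]
Below, $\hSigma$ stands for either one of these, and $\hrho$ for the matching correlation estimate.

\subsection{Precision Matrix Estimation}

When discussing precision matrices, we assume $\Sigma^*\succ0$ and write $\Omega^*=(\Sigma^*)^{-1}$. The robust CLIME estimator solves
\begin{equation}
\label{EqnCLIME}
\min_{\Omega\in\R^{p\times p}}\|\Omega\|_1\quad\text{subject to}\quad\|\hSigma\Omega-I\|_\infty\le\lambda,
\end{equation}
and the robust GLasso estimator solves
\begin{equation}
\label{EqnGLasso}
\min_{\Omega\succ0}\big\{\tr(\hSigma\Omega)-\log\det\Omega+\lambda\|\Omega\|_{1,\mathrm{off}}\big\}.
\end{equation}
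The CLIME output may be symmetrized by keeping, of each two opposite entries, the one of smaller magnitude. This cannot increase its elementwise error.

\section{Main Results and Consequences}
\label{SecMain}

\subsection{Covariance Matrix Estimation}

We first state the bound in a form that does not depend on the units of measurement.

\begin{Theorem}
\label{ThmMain}
Suppose Assumption~\ref{AssCouple} holds, and let $\delta>0$ satisfy $\epsilon+\delta\le1/10$. Then with probability at least $1-4p^2e^{-2n\delta^2}$,
\[
|\hSigma_{ij}-\Sigma^*_{ij}|\le\sigma_i\sigma_j(40\delta+60\epsilon)\qquad\text{for all }1\le i,j\le p.
\]
\end{Theorem}

Theorem~\ref{ThmMain} is proved in Section~\ref{SecPfMain}. The theorem of Loh and Tan follows from one choice of $\delta$. To state it with their constants, let $M_\sigma\ge\max_i\sigma_i$, and put
\[
t=\sqrt{\frac{\log p}{n}},\qquad
c(\sigma)=\frac{15}{64\sqrt{2\pi}\,\sigma}\exp\Big(-\frac{(1.1\sigma+0.5)^2}{2\sigma^2}\Big),\qquad
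c_*=\min_ic(\sigma_i).
\]

\begin{Theorem}
\label{ThmLT}
Suppose Assumption~\ref{AssCouple} holds with $\epsilon\le0.05$. Let $C'>1/(\sqrt2\,qc_*)$ satisfy $C't\le1$, and set $b=2q^2C'^2c_*^2>1$. Then with probability at least $1-4p^{-2(b-1)}$,
\begin{equation}
\label{EqnSharp}
\|\hSigma-\Sigma^*\|_\infty\le2C'M_\sigma t+60M_\sigma^2\epsilon.
\end{equation}
In particular, the following hold for every $C>0$.
\begin{itemize}
\item[(a)] With probability at least $1-2p^{-(C^2/\pi^2-2)}-6p^{-(b-1)}$,
\[
\|\hSigma^K-\Sigma^*\|_\infty\le\big(C(M_\sigma^2+M_\sigma+1)+C'(2M_\sigma+1)\big)t+(97M_\sigma^2+89M_\sigma+82)\epsilon.
\]
\item[(b)] With probability at least $1-2p^{-(C^2/(32\pi^2)-2)}-6p^{-(b-1)}$,
\[
\|\hSigma^S-\Sigma^*\|_\infty\le\big(\tfrac{5C}2(M_\sigma^2+M_\sigma+1)+C'(2M_\sigma+1)\big)t+(175M_\sigma^2+168M_\sigma+161)\epsilon.
\]
\end{itemize}
\end{Theorem}

Theorem~\ref{ThmLT} is proved in Section~\ref{SecPfLT}.

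\begin{Remark}
Parts (a) and (b) are exactly the conclusions of Theorems 1 and 2 of \citet{LohTan15}. Their hypotheses imply ours. They assume model~\eqref{EqnCell}, the same lower bound on $C'$, the inequality $C't+7.2M_\sigma\epsilon\le1$, and $\epsilon\le0.02$ in (a) or $\epsilon\le0.01$ in (b), together with conditions on $C$ and $n$ that we do not need. Inequality~\eqref{EqnSharp} shows that the terms involving $C$ may be deleted from both the error and the probability.
\end{Remark}

\subsection{Precision Matrix Estimation}

The passage to precision matrices is deterministic and follows \citet{CaiEtal11} and \citet{RavEtal11}. We include it to keep the paper self-contained.

\begin{Theorem}
\label{ThmCLIME}
Under the hypotheses of Theorem~\ref{ThmLT}, suppose $\|\Omega^*\|_{L_1}\le M$ and $\lambda\ge M(2C'M_\sigma t+60M_\sigma^2\epsilon)$. Then with probability at least $1-4p^{-2(b-1)}$, program~\eqref{EqnCLIME} is feasible and every solution satisfies
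\[
\|\hOmega-\Omega^*\|_\infty\le2\|\Omega^*\|_{L_1}\lambda.
\]
\end{Theorem}

This result, proved in Section~\ref{SecPfCLIME}, implies Theorem 3 of \citet{LohTan15}, which requires a larger $\lambda$ and has the factor $4$ in place of $2$.

For the GLasso, let $S=\supp(\Omega^*)$, including the diagonal, and let $d$ be the largest number of nonzero entries in a row of $\Omega^*$. Put $\Gamma=\Sigma^*\otimes\Sigma^*$, $\kappa_\Sigma=\|\Sigma^*\|_{L_1}$, and $\kappa_\Gamma=\|(\Gamma_{SS})^{-1}\|_{L_1}$.

\begin{Assumption}
\label{AssIncoh}
For some $\alpha\in(0,1]$, we have $\|\Gamma_{eS}(\Gamma_{SS})^{-1}\|_1\le1-\alpha$ for all $e\notin S$.
\end{Assumption}

With $\beta=1+8/\alpha$, define
\begin{equation}
\label{EqnTheta}
\theta=\frac{1}{6\beta d\max\{\kappa_\Sigma\kappa_\Gamma,\ \beta\kappa_\Sigma^3\kappa_\Gamma^2\}}.
\end{equation}

\begin{Theorem}
\label{ThmGLasso}
Suppose Assumptions~\ref{AssCouple} and~\ref{AssIncoh} hold. Let $\tau>2$, suppose
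\[
w:=M_\sigma^2\Big(60\epsilon+40\sqrt{\frac{\tau\log p}{n}}\Big)\le\theta,
\]
and take $\lambda=8w/\alpha$. Then with probability at least $1-p^{2-\tau}$, program~\eqref{EqnGLasso} has a unique solution, which satisfies $\supp(\hOmega)\subseteq\supp(\Omega^*)$ and $\|\hOmega-\Omega^*\|_\infty\le2\kappa_\Gamma\beta w$.
\end{Theorem}

Theorem~\ref{ThmGLasso} is proved in Section~\ref{SecPfGLasso}.

\begin{Remark}
This is Theorem 4 of \citet{LohTan15} with $C_0=60M_\sigma^2$, $C_1=40M_\sigma^2$, and $C_2=C_1^2$, except in one respect. Their sample size condition, taken from Theorem 1 of \citet{RavEtal11}, lacks the factor $\beta$ inside the maximum in~\eqref{EqnTheta}. As \citet{GraEtal25} point out, the remainder estimate in the proof of that quoted theorem is off by this factor. We prove the corrected statement and make no claim about the uncorrected one. The issue does not affect Theorems~\ref{ThmMain}--\ref{ThmCLIME}.
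\end{Remark}

\subsection{Consequences for Robust Estimation}

\paragraph{Rowwise contamination:} Assumption~\ref{AssCouple} allows any dependence within a row. All four theorems therefore hold when each row is replaced as a whole with probability $\epsilon$, and under any combination of rowwise and cellwise contamination that alters each cell with probability at most $\epsilon$.

\paragraph{Missing data:} The theorems also hold when each entry is missing with probability at most $\epsilon$ and is filled in with zero. Whether an entry is missing may depend on its own value and on the rest of its row.

\section{Proofs}
\label{SecProofs}

\subsection{Proof of Theorem~\ref{ThmMain}}
\label{SecPfMain}

Call a measurable real function $T$ of $n$ arguments \emph{$L$-stable} if changing any one argument changes its value by at most $L/n$. McDiarmid's inequality \citep{McD89} states that for such a function, independent $U_1,\dots,U_n$, and $\delta>0$,
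\[
P\big(T(U)-E\,T(U)>L\delta\big)\le e^{-2n\delta^2}.
\]
Contamination enters the proof only through the next lemma.

\begin{Lemma}
\label{LemStable}
Let $(U_k,V_k)$, $1\le k\le n$, be independent pairs with $P(U_k\ne V_k)\le\gamma$. If $T$ is $L$-stable, then
\[
P\big(T(U)-E\,T(V)>L(\gamma+\delta)\big)\le e^{-2n\delta^2}.
\]
\end{Lemma}

\begin{proof}
Changing arguments one at a time gives $T(U)-T(V)\le\frac Ln\,|\{k:U_k\ne V_k\}|$. Hence $E\,T(U)\le E\,T(V)+L\gamma$, and McDiarmid's inequality applies.
\end{proof}

Applying Lemma~\ref{LemStable} to counts and to the sums~\eqref{EqnRanks} gives the following two bounds, proved in Appendices~\ref{AppScale} and~\ref{AppCorr}. Both are under the hypotheses of Theorem~\ref{ThmMain}, and we write $\eta=\epsilon+\delta\le1/10$.

\begin{Lemma}
\label{LemScale}
For each $i$, we have $|\hsigma_i/\sigma_i-1|\le7.5\eta$ with probability at least $1-4e^{-2n\delta^2}$.
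\end{Lemma}

\begin{Lemma}
\label{LemCorr}
For each $i$ and $j$, possibly equal, we have $|\hrho_{ij}-\rho_{ij}|\le6\pi(2\epsilon+\delta)+\pi/n$ with probability at least $1-2e^{-2n\delta^2}$.
\end{Lemma}

We may assume $n\delta^2\ge1$, since otherwise the probability in Theorem~\ref{ThmMain} is negative. Then $\pi/n\le\pi\delta^2\le0.4\delta$. Since $4p+2p^2\le4p^2$, the bounds of Lemmas~\ref{LemScale} and~\ref{LemCorr} hold for all $i,j$ with the required probability. On that event, using $|\hrho_{ij}|\le1$,
\begin{align*}
\frac{|\hSigma_{ij}-\Sigma^*_{ij}|}{\sigma_i\sigma_j}
&\le\Big|\frac{\hsigma_i\hsigma_j}{\sigma_i\sigma_j}-1\Big|+|\hrho_{ij}-\rho_{ij}|\\
&\le(1+7.5\eta)^2-1+6\pi(2\epsilon+\delta)+0.4\delta\\
&\le20.7(\epsilon+\delta)+18.9(2\epsilon+\delta)+0.4\delta\ \le\ 40\delta+60\epsilon.
\end{align*}
This proves the theorem.

\subsection{Proof of Theorem~\ref{ThmLT}}
\label{SecPfLT}

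We have $(1.1\sigma+0.5)^2/(2\sigma^2)\ge0.605+0.55/\sigma$ and $\frac{15q}{64\sqrt\pi}e^{-0.605}=0.0487\ldots<\frac1{20}$. Also $e^{-0.55/\sigma}\le\min\{1,\sigma\}$, because $e^x\ge ex$ and $0.55e>1$. Therefore
\[
\sqrt2\,q\,c(\sigma)\le\frac{e^{-0.55/\sigma}}{20\sigma}\le\frac1{20\max\{1,\sigma\}}.
\]
Let $\bar\sigma=\max_i\sigma_i$, and choose
\[
\delta=\sqrt b\,t=\sqrt2\,qc_*C't\le\frac{C't}{20\max\{1,\bar\sigma\}}.
\]
Then $\delta\le1/20$, so Theorem~\ref{ThmMain} applies. Its failure probability is $4p^{2-2b}$, and its error bound is at most $\bar\sigma^2(40\delta+60\epsilon)\le2C'\bar\sigma t+60\bar\sigma^2\epsilon$. This proves~\eqref{EqnSharp}. Parts (a) and (b) follow, since $4p^{-2(b-1)}\le6p^{-(b-1)}$ and their right-hand sides exceed that of~\eqref{EqnSharp}.

\subsection{Proof of Theorem~\ref{ThmCLIME}}
\label{SecPfCLIME}

Let $W=\hSigma-\Sigma^*$. On the event~\eqref{EqnSharp}, we have $\|W\|_\infty\|\Omega^*\|_{L_1}\le\lambda$. Since $\hSigma\Omega^*-I=W\Omega^*$, the matrix $\Omega^*$ is feasible. The program separates over columns, so every solution has $\|\hOmega\|_{L_1}\le\|\Omega^*\|_{L_1}$, and hence $\|W\hOmega\|_\infty\le\lambda$. The claim now follows from the identity
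\[
\hOmega-\Omega^*=\Omega^*\big[(\hSigma\hOmega-I)-W\hOmega\big].
\]

\subsection{Proof of Theorem~\ref{ThmGLasso}}
\label{SecPfGLasso}

We use a deterministic version of Theorem 1 of \citet{RavEtal11}, proved in Appendix~\ref{AppGLasso}. It does not require $\hSigma$ to be positive semidefinite.

\begin{Lemma}
\label{LemGLasso}
Suppose Assumption~\ref{AssIncoh} holds, $0<w\le\theta$, and $\lambda=8w/\alpha$. For any symmetric $\hSigma$ with $\|\hSigma-\Sigma^*\|_\infty\le w$, program~\eqref{EqnGLasso} has a unique solution. It is supported on $S$ and satisfies $\|\hOmega-\Omega^*\|_\infty\le2\kappa_\Gamma\beta w$.
\end{Lemma}

Let $\delta=\sqrt\tau\,t$. For the index $e=(1,1)$, positive definiteness gives $\kappa_\Gamma\ge((\Gamma_{SS})^{-1})_{ee}\ge1/\Gamma_{ee}=\sigma_1^{-4}$. Since also $\kappa_\Sigma\ge\sigma_1^2$, we have $\theta\le M_\sigma^2$, and so $w\le\theta$ forces $\epsilon+\delta\le1/40$. By Theorem~\ref{ThmMain}, $\|\hSigma-\Sigma^*\|_\infty\le w$ outside an event of probability at most $4p^{2-2\tau}\le p^{2-\tau}$. Lemma~\ref{LemGLasso} completes the proof.

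\section{Discussion}
\label{SecDiscussion}

The terms $\sqrt{\log p/n}$ and $\epsilon$ in the bound of Loh and Tan have a common origin: each is proportional to the largest effect of one observation on a count or a rank correlation. Once the statistics are compared directly with their Gaussian means, ties, point masses, diagonal entries, and dependence within rows need no separate treatment.

Normality is used only for two lower bounds on the density and for the arcsine formula, so the argument should adapt to other clean distributions for which analogous facts are available. We have not optimized the constants, nor revisited the breakdown point results of Loh and Tan. It would be interesting to determine the best coefficient of $\epsilon$ in Theorem~\ref{ThmMain} for each of the two estimators.

\begin{thebibliography}{99}

\bibitem[Alqallaf et al.(2009)]{AlqEtal09}
Alqallaf, F., S. Van Aelst, V. J. Yohai, and R. H. Zamar (2009). Propagation of outliers in multivariate data. \emph{Annals of Statistics} 37, 311--331.

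\bibitem[Altschuler et al.(2019)]{AltEtal19}
Altschuler, J., V.-E. Brunel, and A. Malek (2019). Best arm identification for contaminated bandits. \emph{Journal of Machine Learning Research} 20. arXiv:1802.09514.

\bibitem[Cai et al.(2011)]{CaiEtal11}
Cai, T., W. Liu, and X. Luo (2011). A constrained $\ell_1$ minimization approach to sparse precision matrix estimation. \emph{Journal of the American Statistical Association} 106, 594--607.

\bibitem[Graczyk et al.(2025)]{GraEtal25}
Graczyk, P., B. Ko{\l}odziejek, H. Nakashima, and M. Wilczy\'nski (2025). From graphical Lasso to atomic norms: High-dimensional pattern recovery. arXiv:2506.13353.

\bibitem[Hoeffding(1948)]{Hoe48}
Hoeffding, W. (1948). A class of statistics with asymptotically normal distribution. \emph{Annals of Mathematical Statistics} 19, 293--325.

\bibitem[Kusner et al.(2016)]{KusEtal16}
Kusner, M. J., Y. Sun, K. Sridharan, and K. Q. Weinberger (2016). Private causal inference. In \emph{Proceedings of AISTATS}. arXiv:1512.05469.

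\bibitem[Liu et al.(2012)]{LiuEtal12}
Liu, H., F. Han, M. Yuan, J. Lafferty, and L. Wasserman (2012). High-dimensional semiparametric Gaussian copula graphical models. \emph{Annals of Statistics} 40, 2293--2326.

\bibitem[Loh and Tan(2015)]{LohTan15}
Loh, P.-L. and X. L. Tan (2015). High-dimensional robust precision matrix estimation: Cellwise corruption under $\epsilon$-contamination. arXiv:1509.07229. Journal version: \emph{Electronic Journal of Statistics} 12 (2018), 1429--1467.

\bibitem[McDiarmid(1989)]{McD89}
McDiarmid, C. (1989). On the method of bounded differences. In \emph{Surveys in Combinatorics}, 148--188. Cambridge University Press.

\bibitem[\"Ollerer and Croux(2015)]{OllCro15}
\"Ollerer, V. and C. Croux (2015). Robust high-dimensional precision matrix estimation. arXiv:1501.01219.

\bibitem[Ravikumar et al.(2011)]{RavEtal11}
Ravikumar, P., M. J. Wainwright, G. Raskutti, and B. Yu (2011). High-dimensional covariance estimation by minimizing $\ell_1$-penalized log-determinant divergence. \emph{Electronic Journal of Statistics} 5, 935--980.

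\bibitem[Serfling and Mazumder(2009)]{SerMaz09}
Serfling, R. and S. Mazumder (2009). Exponential probability inequality and convergence results for the median absolute deviation and its modifications. \emph{Statistics \& Probability Letters} 79, 1767--1773.

\bibitem[Sheppard(1899)]{She99}
Sheppard, W. F. (1899). On the application of the theory of error to cases of normal distribution and normal correlation. \emph{Philosophical Transactions of the Royal Society A} 192, 101--167.

\bibitem[Tarr et al.(2016)]{TarEtal16}
Tarr, G., S. M\"uller, and N. C. Weber (2016). Robust estimation of precision matrices under cellwise contamination. \emph{Computational Statistics \& Data Analysis} 93, 404--420.

\bibitem[Xue and Zou(2012)]{XueZou12}
Xue, L. and H. Zou (2012). Regularized rank-based estimation of high-dimensional nonparanormal graphical models. \emph{Annals of Statistics} 40, 2541--2571.

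\bibitem[Yuan and Lin(2007)]{YuanLin07}
Yuan, M. and Y. Lin (2007). Model selection and estimation in the Gaussian graphical model. \emph{Biometrika} 94, 19--35.

\bibitem[Zuo(2021)]{Zuo21}
Zuo, Y. (2021). Non-asymptotic analysis and inference for an outlyingness induced winsorized mean. arXiv:2105.02337.

\end{thebibliography}

\appendix

\section{Proofs of supporting lemmas}

\subsection{Proof of Lemma~\ref{LemScale}}
\label{AppScale}

Shifting and rescaling column $i$, we may assume $\mu_i=0$ and $\sigma_i=1$. Write $x_k=X_{ki}$, and consider the four sets
\[
\{x>3\eta\},\qquad\{x<-3\eta\},\qquad\{|x|>q+2\eta\},\qquad\{|x|<q-2\eta\}.
\]
At $\eta=0$, each would have standard normal measure $\frac12$. Since $\varphi>\frac13$ on $[0,0.3]$ and $\varphi>\frac14$ on $[q-0.2,q+0.2]$, each has measure less than $\frac12-\eta$.

The fraction of a sample lying in a fixed set is $1$-stable. By Lemma~\ref{LemStable} with $\gamma=\epsilon$, with probability at least $1-4e^{-2n\delta^2}$ each of the four sets contains fewer than half of the $x_k$. In that case,
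\[
\big|\med_kx_k\big|\le3\eta\qquad\text{and}\qquad\big|\med_k|x_k|-q\big|\le2\eta.
\]
Replacing $|x_k|$ by $|x_k-\med_\ell x_\ell|$ moves each of these numbers, and hence their median, by at most $3\eta$. Thus $|q\hsigma_i-q|\le5\eta$, and the lemma follows from $q>2/3$.

\subsection{Proof of Lemma~\ref{LemCorr}}
\label{AppCorr}

For a centered Gaussian pair $(G,H)$ with correlation $\rho\in[-1,1]$, the formula of \citet{She99} reads
\begin{equation}
\label{EqnSheppard}
E[\sign(G)\sign(H)]=g(\rho):=\frac2\pi\arcsin\rho.
\end{equation}
Indeed, up to scale, $G$ and $H$ are distributed as the projections of a standard normal vector in the plane onto two directions at angle $\arccos\rho$. By rotational invariance, their signs differ with probability $(\arccos\rho)/\pi$, which gives~\eqref{EqnSheppard}.

Write $\rho=\rho_{ij}$, and let $T$ be one of the statistics~\eqref{EqnRanks}. Apply Lemma~\ref{LemStable} to $T$ and $-T$, with $U_k=(X_{ki},X_{kj})$, $V_k=(Y_{ki},Y_{kj})$, and $\gamma=2\epsilon$. If $T$ is $L$-stable, then with probability at least $1-2e^{-2n\delta^2}$,
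\[
|T(U)-E\,T(V)|\le L(2\epsilon+\delta).
\]
It remains to find $L$ and $E\,T(V)$. Note that a summand in~\eqref{EqnRanks} can change by at most $2$.

\paragraph{Kendall's tau:} A given row occurs in $2(n-1)$ summands, so we may take $L=4$. By~\eqref{EqnSheppard}, $E\,T(V)=g(\rho)$. The map $x\mapsto\sin(\frac\pi2x)$ is $\frac\pi2$-Lipschitz and sends $g(\rho)$ to $\rho$. Hence $|\hrho^K_{ij}-\rho|\le2\pi(2\epsilon+\delta)$.

\paragraph{Spearman's rho:} A given row occurs in at most $3(n-1)^2$ summands, so we may take $L=18$. The differences $Y_{ki}-Y_{\ell i}$ and $Y_{kj}-Y_{mj}$ have correlation $\rho$ if $\ell=m$, and $\rho/2$ otherwise. By~\eqref{EqnSheppard},
\[
E\,T(V)=\frac{3\big(g(\rho)+(n-2)g(\rho/2)\big)}{n+1}
=3g(\rho/2)+\frac{3\big(g(\rho)-3g(\rho/2)\big)}{n+1}.
\]
The last term has magnitude at most $3/n$, since $g(\rho)$ and $3g(\rho/2)$ lie in $[-1,1]$ and have the same sign. The map $x\mapsto2\sin(\frac\pi6x)$ is $\frac\pi3$-Lipschitz and sends $3g(\rho/2)$ to $\rho$. Hence $|\hrho^S_{ij}-\rho|\le6\pi(2\epsilon+\delta)+\pi/n$.

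\section{Auxiliary lemma for the GLasso}
\label{AppGLasso}

We prove Lemma~\ref{LemGLasso}, which is needed only for Theorem~\ref{ThmGLasso}. The argument is the primal-dual witness construction of \citet{RavEtal11}, including their use of Brouwer's theorem. We arrange it so that the existence of a minimizer need not be known in advance.

Let $W=\hSigma-\Sigma^*$ and $r=2\kappa_\Gamma\beta w=2\kappa_\Gamma(w+\lambda)$. Let $\mathcal B$ be the set of symmetric matrices $\Delta$ supported on $S$ with $\|\Delta\|_\infty\le r$. For $\Delta\in\mathcal B$, the condition $w\le\theta$ gives $\|\Delta\Sigma^*\|_{L_1}\le dr\kappa_\Sigma\le\frac13$. Thus $\Omega^*+u\Delta=(I+u\Delta\Sigma^*)\Omega^*$ is invertible for all $u\in[0,1]$, and so $\Omega^*+\Delta\succ0$. Define the symmetric matrix
\[
R(\Delta)=(\Omega^*+\Delta)^{-1}-\Sigma^*+\Sigma^*\Delta\Sigma^*
=\Sigma^*\Delta\cdot\Sigma^*\Delta\Sigma^*\cdot(I+\Delta\Sigma^*)^{-1}.
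\]
Bounding the first factor in $\|\cdot\|_\infty$ and the other two in $\|\cdot\|_{L_1}$, and using $w\le\theta$ again,
\[
\|R(\Delta)\|_\infty\le\kappa_\Sigma r\cdot dr\kappa_\Sigma^2\cdot\tfrac32=6d\beta^2\kappa_\Sigma^3\kappa_\Gamma^2w^2\le w.
\]

Let $F(\Delta)$ be the minimizer, over symmetric $D$ supported on $S$, of
\[
\tfrac12\tr(D\Sigma^*D\Sigma^*)+\tr\big((W-R(\Delta))D\big)+\lambda\|\Omega^*+D\|_{1,\mathrm{off}}.
\]
This function is strongly convex and depends on $\Delta$ only through its linear term, so $F$ is well defined and continuous. The optimality condition for $D=F(\Delta)$ is
\begin{equation}
\label{EqnKKT}
\Gamma_{SS}D_S=-\big(W-R(\Delta)+\lambda Q\big)_S,
\end{equation}
where $Q$ is a subgradient of $\|\cdot\|_{1,\mathrm{off}}$ at $\Omega^*+D$. Hence $\|D\|_\infty\le\kappa_\Gamma(2w+\lambda)\le r$. So $F$ maps the compact convex set $\mathcal B$ into itself, and by Brouwer's theorem it has a fixed point $\Delta$.

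At $\Omega^*+\Delta$, the gradient of the smooth part of~\eqref{EqnGLasso} is
\[
\hSigma-(\Omega^*+\Delta)^{-1}=W-R(\Delta)+\Sigma^*\Delta\Sigma^*.
\]
By~\eqref{EqnKKT}, it equals $-\lambda Q$ on $S$. Off $S$, where $\Omega^*+\Delta$ vanishes, equation~\eqref{EqnKKT} and Assumption~\ref{AssIncoh} bound its entries in magnitude by
\[
2w+(1-\alpha)(2w+\lambda)\le(1-\alpha/2)\lambda<\lambda.
\]
Thus $\Omega^*+\Delta$ satisfies the optimality conditions of~\eqref{EqnGLasso}. The objective is strictly convex, so this is the unique solution, and $\Delta\in\mathcal B$ gives both conclusions.

\end{document}
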